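\documentclass[twocolumn,a4paper,aps,prl,amssymb,amsmath,floatfix]{revtex4}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pa}{\parallel}

\newtheorem{theorem}{Theorem}
\begin{document}

\title{Embedding Dimension of Projection and Substitution Tiling Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The least dimension of a manifold containing the hull of a tiling is
  determined for all almost canonical projection tilings with finitely
  generated cohomology. It equals the rank of the lattice from which the
  tiling is projected, so it is four for the Penrose tiling and six for the
  standard icosahedral tilings. For every $d$, we also find primitive
  substitution tilings of $\R^{d}$ whose hull lies in no manifold of dimension
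  $2d$. The general bound $2d+1$ of dimension theory is therefore optimal for
  tiling spaces, and for expanding attractors. The obstructions known
  previously were confined to embeddings of codimension one.
\end{abstract}

\maketitle

\section{Introduction}

The hull $\Omega$ of an aperiodic, repetitive tiling of $\R^{d}$ with finite
local complexity is a compact space, which is locally the product of a $d$-disc
and a Cantor set \cite{Sadun}. Spaces with this local structure occur inside
manifolds as expanding attractors \cite{Williams} and as minimal sets of
foliations \cite{Hurder}. By the work of Anderson and Putnam \cite{AP}, the
hull of a substitution tiling is an expanding attractor in some manifold,
possibly of high dimension. Clark and Hunton \cite{CH} pointed out that the
question in which manifolds it can occur was unanswered. The first thing to
find is the least dimension $\emb(\Omega)$ of a topological manifold containing
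a homeomorphic copy of $\Omega$. Invariance of domain and the
Menger--N\"obeling theorem \cite{HW} give
\begin{equation}
  d+1\le\emb(\Omega)\le 2d+1 .
  \label{eq:range}
\end{equation}
As far as we know, the existing lower bounds go only one step further. Holton
and Martensen \cite{HM} characterized the hulls which embed in a surface, among
those one-dimensional hulls with finitely many asymptotic composants. Clark and
Hunton \cite{CH} gave a shape-theoretic obstruction to such embeddings. They
also showed that canonical projection tilings with an internal space of
dimension at least two do not yield attractors of codimension one. These
results leave open the possibility that codimension two always suffices. For
the closely related toral solenoids it does: they embed in $\R^{d+2}$
\cite{KW}, where many of them can even be realized as attractors \cite{DLWY}.

In this paper, we give an obstruction which works in every codimension, and
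which needs neither smoothness nor dynamics on the ambient manifold. Like the
classical obstruction of van Kampen and Flores for polyhedra (see
\cite{Matousek}), it rests on a theorem of Borsuk--Ulam type. It is produced by
walls in the tiling which can be rearranged independently of each other. For
the projection tilings considered below, it shows that $\emb(\Omega)$ is
exactly the rank of the lattice. For suitable substitution tilings, it gives
$\emb(\Omega)=2d+1$. It turns out that every value allowed by
(\ref{eq:range}) occurs.


\section{Projection Tilings}

We replace tilings by coloured Delone sets of finite local complexity, called
patterns, which does not change the hull \cite{Sadun}. We write $B_{r}(x)$ for
the closed ball of radius $r$ around $x$. Two patterns $\Lambda,\Lambda'$ are
$\delta$-close if $\Lambda+y$ and $\Lambda'$ agree on $B_{1/\delta}(0)$,
colours included, for some $|y|\le\delta$. These relations define the uniform
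structure of the compact space $\Omega$.

Let $E=E^{\pa}\oplus E^{\perp}$ be an orthogonal sum of spaces of dimensions
$d\ge1$ and $k\ge1$, and put $n=d+k$. Let $\Gamma\subset E$ be a lattice on
which both projections are injective, with $\Gamma^{\perp}$ dense in
$E^{\perp}$. We fix finitely many windows in $E^{\perp}$, each a finite union
of convex polytopes of dimension $k$, and call their union $W$. The faces of
their boundaries span finitely many hyperplanes
\[
  h_{\alpha}=\{z\in E^{\perp}:\ell_{\alpha}(z)=c_{\alpha}\},\qquad\alpha\in I .
\]
The linear forms $\ell_{\alpha}$ span the dual of $E^{\perp}$, because the
windows are bounded. In each $h_{\alpha}$ we fix a non-empty, relatively open
set $O_{\alpha}$ which meets no other $h_{\beta}$, and near which one of the
windows coincides with a half-space bounded by $h_{\alpha}$.

A point $w\in E^{\perp}$ is regular if no point $\gamma^{\perp}-w$ with
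$\gamma\in\Gamma$ lies on any $h_{\alpha}$. The pattern $\Lambda(w)$ then
consists of the points $\gamma^{\pa}$ with $\gamma^{\perp}-w\in W$, each
coloured by the set of windows containing $\gamma^{\perp}-w$. The hull $\Omega$
is the closure of the set of all translates of these patterns \cite{FHK}. We
make one assumption:
\begin{itemize}
\item[(D)] If $k-1$ of the forms $\ell_{\alpha}$ are independent, then
  $\Gamma^{\perp}$ meets their common kernel in a dense subgroup of that line.
\end{itemize}
This holds for all almost canonical tilings with finitely generated \v{C}ech
cohomology. Indeed, for those $n/k$ is an integer, necessarily at least 2, and
the stabilizer of every singular line has rank $n/k$ (see \cite{FHK} and
\cite[Sec.~2]{GHK}). We put
\[
  \Gamma_{\alpha}=\{\gamma\in\Gamma:\ell_{\alpha}(\gamma^{\perp})=0\}.
\]
Since $\ker\ell_{\alpha}$ is spanned by lines as in (D), the group
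$\Gamma_{\alpha}^{\perp}$ is dense in $\ker\ell_{\alpha}$.

We need the description of $\Omega$ as a cut-up torus \cite{FHK} in the
following form. For regular $w$, let
\begin{equation}
  s_{\alpha,\gamma}=\sgn\bigl(\ell_{\alpha}(\gamma^{\perp}-w)-c_{\alpha}\bigr),
  \label{eq:sign}
\end{equation}
and let $X$ be the closure of the set of these pairs $(w,s)$ in
$E^{\perp}\times\{\pm1\}^{I\times\Gamma}$. A point of $X$ satisfies
(\ref{eq:sign}) whenever the right-hand side is non-zero. Its other signs are
given by
\begin{equation}
  s_{\alpha,\gamma}=\sgn\ell_{\alpha}(y)
  \quad\text{for }\gamma^{\perp}-w\in h_{\alpha},
  \label{eq:dir}
\end{equation}
where $y\in E^{\perp}$ is a vector on which no $\ell_{\alpha}$ vanishes. To see
this, write the approximating regular points as $w-y_{j}$, pass to a
subsequence on which all $\sgn\ell_{\alpha}(y_{j})$ are constant, and perturb
one $y_{j}$ slightly. Conversely, every such pair $(w,y)$ defines a point of
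$X$, because the regular points are dense.

The signs $(s_{\alpha,\gamma})_{\alpha\in I}$ single out an open cell of the
arrangement $\{h_{\alpha}\}$, and each window either contains this cell or
misses it. Hence every $(w,s)\in X$ determines a pattern $\Lambda(w,s)$. The
lattice acts on $X\times E^{\pa}$ by adding $\gamma^{\perp}$ to $w$, adding
$\gamma^{\pa}$ to the last coordinate, and shifting $s$. The map
$(w,s,x)\mapsto\Lambda(w,s)-x$ induces a continuous surjection
\begin{equation}
  (X\times E^{\pa})/\Gamma\longrightarrow\Omega
  \label{eq:model}
\end{equation}
from a compact space. It is also injective. If two triples give the same
pattern, then $x-x'\in\Gamma^{\pa}$, so we may assume $x=x'$. The internal
projections of the lattice points present in the pattern have closure
$W+w=W+w'$, so $w=w'$. If $s$ and $s'$ differed at $(\alpha,\gamma)$, then by
(\ref{eq:dir}) they would differ at $(\alpha,\gamma')$ for all
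$\gamma'\in\gamma+\Gamma_{\alpha}$. By density, we could choose
\begin{equation}
  \gamma'^{\perp}-w\in O_{\alpha},
  \label{eq:visible}
\end{equation}
and the patterns would differ at $\gamma'^{\pa}$. Thus (\ref{eq:model}) is a
homeomorphism.

We now put $\Omega$ back into the torus $T^{n}=E/\Gamma$ by opening all cuts a
little. For $k=1$, this is Denjoy's classical construction. Let
$\phi:E^{\perp}\to[0,1]$ be a Lipschitz function of compact support which
equals 1 on $W$, and set
\[
  \psi(w,s,x)=-\sum_{\alpha,\gamma}e^{-|x-\gamma^{\pa}|}\,
  \phi(\gamma^{\perp}-w)\,s_{\alpha,\gamma}\,\nabla\ell_{\alpha}.
\]
The number of lattice points in a ball of given radius is bounded independently
of its centre. The sum therefore converges locally uniformly, and $\psi$ is a
continuous, $\Gamma$-invariant function with values in $E^{\perp}$. For
$\kappa>0$, consider the equivariant map
\[
  J(w,s,x)=x+w+\kappa\,\psi(w,s,x)\in E .
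\]
Suppose $J(w,s,x)=J(w',s',x')$. Then $x=x'$. Marking the quantities at the
second point by primes, and dropping indices, we have
\[
  \psi-\psi'=\sum e^{-|x-\gamma^{\pa}|}
  \bigl[\phi\,(s'-s)+(\phi'-\phi)\,s'\bigr]\nabla\ell_{\alpha}.
\]
By (\ref{eq:sign}), each product $(s'-s)\,\ell_{\alpha}(w-w')$ is non-negative.
As $\phi$ is Lipschitz with compact support, it follows that
\[
  \langle\psi-\psi',w-w'\rangle\ge-C|w-w'|^{2},
\]
where $C$ does not depend on the two points. We choose $\kappa<1/C$. The
equation $w-w'+\kappa(\psi-\psi')=0$ then forces $w=w'$ and $\psi=\psi'$. Let
$y,y'$ represent $s,s'$ as in (\ref{eq:dir}). Then
\[
  0=\sum e^{-|x-\gamma^{\pa}|}\,\phi\,(s'-s)\,\ell_{\alpha}(y'-y),
\]
and all terms are non-negative. If $s\neq s'$, a term satisfying
(\ref{eq:visible}) is positive, which is impossible. So $J$ is injective. Being
equivariant, it induces a continuous injection of quotients, and hence an
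embedding
\begin{equation}
  \Omega\hookrightarrow T^{n}.
  \label{eq:upper}
\end{equation}


\section{Embedding Obstruction}

In this section, $\Omega$ is the hull of an arbitrary pattern in $\R^{d}$. We
use the following form of the Borsuk--Ulam theorem, which goes back to Conner
and Floyd \cite[\S33]{CF}:
\begin{itemize}
\item[(BU)] Let $B\subset\R^{N}$ be a compact convex body with $B=-B$, and let
  $M$ be a topological manifold of dimension $m<N$. For every continuous
  $G:B\to M$ there is a $z\in\partial B$ with $G(z)=G(-z)$.
\end{itemize}
We recall a proof which needs no smooth structure. We may assume that $M$ is
connected and, after adding a collar, that it has no boundary. Let $D$ be the
diagonal of $M\times M$. With coefficients in $\F_{2}$, the cohomology of the
pair $(M\times M,M\times M\setminus D)$ vanishes below degree $m$, and is
generated in degree $m$ by the Thom class \cite[Sec.~6.2]{Spanier}. Let $\Z_{2}$
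exchange the factors. By the spectral sequence of the Borel construction, the
Thom class has a unique lift $U$ to equivariant cohomology. In a chart, the
normal space of $D$ is a sum of $m$ sign representations. Hence $U$ restricts
at each point of $D$ to the Euler class of this representation, which is the
non-zero element of $H^{m}(\R P^{\infty};\F_{2})$. If (BU) failed, then
$z\mapsto(G(z),G(-z))$ would pull $U$ back to a class in
$H^{m}_{\Z_{2}}(B,\partial B;\F_{2})$ with non-zero restriction to the origin.
But this group vanishes for $m<N$.

We next formulate what is meant by independent walls. For $q\ge1$, let
\[
  \Delta=\{b\in\R^{q}:b_{i}\ge0,\ \textstyle\sum_{i}b_{i}=1\}.
\]
We say that $\Omega$ {\em has $q$ independent walls} if there are constants
$\varepsilon,\rho>0$ with the following property. For every $r>0$ there are
patterns $\Lambda_{\sigma}\in\Omega$, indexed by $\sigma\in\{\pm1\}^{q}$, and a
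continuous map $t:\Delta\to\R^{d}$, such that for all $\sigma$:
\begin{itemize}
\item[(a)] $\Lambda_{\sigma}\ne\Lambda_{-\sigma}$, and distinct points of the
  set $\bigcup_{\tau}\Lambda_{\tau}\subset\R^{d}$ are at least $\varepsilon$
  apart;
\item[(b)] if $b_{i}\ge1/q$, then reversing $\sigma_{i}$ does not change
  $\Lambda_{\sigma}$ on $B_{r}(t(b))$;
\item[(c)] if some coordinate of $b$ vanishes, then $\Lambda_{\sigma}$ and
  $\Lambda_{-\sigma}$ differ on $B_{\rho}(t(b))$.
\end{itemize}
One should think of a large simplex whose $i$-th face lies in a wall with two
states $\sigma_{i}=\pm1$. It is essential that $\rho$ does not depend on $r$.

Suppose that $\Omega$ has $q$ independent walls, and that $f:\Omega\to M$ is an
embedding. We shall construct a map from a ball of dimension $d+q$ to $M$ which
separates all antipodal boundary points. We regard $M$ as a closed subset of
some $\R^{p}$, with a retraction $\pi$ from an open neighbourhood onto $M$.

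We first fix the constants. Choose $\delta<\varepsilon/2$ so small that
$1/\delta>\rho+\varepsilon$, and that every pattern of $\Omega$ meets
$B_{1/\delta}(0)$. Consider any family satisfying (a), and two patterns
\begin{equation}
  \Lambda_{\sigma}-x-v,\qquad\Lambda_{-\sigma}-x+v,
  \label{eq:pair}
\end{equation}
where $x\in\R^{d}$ and $|v|\le\varepsilon/4$. If they are $\delta$-close, by
means of a translation $y$, then $2v-y$ is a difference of two points of
$\bigcup_{\tau}\Lambda_{\tau}$. It is shorter than $\varepsilon$, so $y=2v$.
Hence $|v|<\varepsilon/4$, and $\Lambda_{\sigma}$ agrees with
$\Lambda_{-\sigma}$ on $B_{\rho}(x)$. The same argument with $y=0$ shows that
the patterns (\ref{eq:pair}) are never equal. Since $f^{-1}$ is uniformly
continuous, there is an $\eta>0$, independent of the family, such that:
\begin{itemize}
\item[(S)] If $|v|=\varepsilon/4$, or if $\Lambda_{\sigma}$ and
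  $\Lambda_{-\sigma}$ differ on $B_{\rho}(x)$, then the images under $f$ of the
  patterns (\ref{eq:pair}) are at least $3\eta$ apart.
\end{itemize}
Next, choose $\eta'>0$ such that $\pi(z)$ is defined, and within $\eta$ of
$f(\Lambda)$, whenever $\Lambda\in\Omega$ and $|z-f(\Lambda)|\le\eta'$. Then
choose $r$ so large that patterns which agree on $B_{r-\varepsilon}(0)$ have
images at most $\eta'$ apart. Only now do we take the family $\Lambda_{\sigma}$
and the map $t$ belonging to this $r$.

For $u\in[-1,1]^{q}$, put $a_{i}=\max(2|u_{i}|-1,0)$ and $a=\min_{i}a_{i}$, and
define
\[
  b_{i}(u)=\frac{1-a_{i}+a}{\sum_{j}(1-a_{j}+a)},\qquad x(u)=t(b(u)).
\]
The denominator is at least 1. Thus $x(u)$ is continuous, and $x(-u)=x(u)$.
With $\chi(\xi)=\max(0,\min(1,\xi+\frac12))$, the functions
\[
  p_{\sigma}(u)=\prod_{i}\chi(\sigma_{i}u_{i})
\]
form a partition of unity. We call $\sigma$ active at $u$ if $p_{\sigma}(u)>0$.
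In that case, $-\sigma$ is active at $-u$. Two sign vectors which are active at
$u$ can differ only in coordinates with $|u_{i}|<\frac12$. For such a
coordinate, $a_{i}=a=0$, so that $b_{i}(u)$ is a largest coordinate of $b(u)$,
and $b_{i}(u)\ge1/q$. By (b), all active patterns therefore agree on
$B_{r}(x(u))$. It follows that
\[
  G(u,v)=\pi\Bigl(\sum_{\sigma}p_{\sigma}(u)\,
  f\bigl(\Lambda_{\sigma}-x(u)-v\bigr)\Bigr)
\]
is a well-defined continuous map from $B=[-1,1]^{q}\times B_{\varepsilon/4}(0)$
to $M$. Its value is within $\eta$ of $f(\Lambda_{\sigma}-x(u)-v)$ for every
active $\sigma$. It is equal to this point if only one $\sigma$ is active.

Let $(u,v)\in\partial B$, and let $\sigma$ be active at $u$. We claim that
$G(u,v)\ne G(-u,-v)$. There are three cases. If $|v|=\varepsilon/4$, the claim
follows from (S). If $|u_{i}|\ge\frac12$ for all $i$, only $\sigma$ is active.
The two values of $G$ are then the images of the distinct patterns
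(\ref{eq:pair}), and $f$ is injective. In the remaining case, some
$|u_{j}|=1$ and some $|u_{i}|<\frac12$. Then $a_{j}=1$ and $a=0$, so
$b_{j}(u)=0$, and the claim follows from (c) and (S). By (BU), $M$ cannot have
smaller dimension than $B$. We have proved:

\begin{theorem}
If the hull $\Omega$ of a pattern in $\R^{d}$ has $q$ independent walls, then
it embeds in no topological manifold of dimension less than $d+q$.
\label{thm1}
\end{theorem}


\section{Dimension Computation}

We return to a projection tiling satisfying (D), and show that it has $k$
independent walls. The walls are the traces in physical space of the rational
subspaces $R_{\alpha}\subset E$ spanned by the groups $\Gamma_{\alpha}$. These
are the subspaces whose images in $T^{n}$ govern the cohomology of $\Omega$
\cite{Kalugin,GHK}. We put $E_{\alpha}=R_{\alpha}\cap E^{\pa}$. The difficulty
is that more than $k$ hyperplanes may be forced through one point, so that we
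cannot cross one of them without crossing others. We deal with this by
separating scales, first in $E^{\perp}$ and then in $E^{\pa}$.

Number the forms so that $\ell_{1},\dots,\ell_{k}$ are independent. Let
$e_{1},\dots,e_{k}$ be the dual basis of $E^{\perp}$, and let $-w_{0}$ be the
common point of $h_{1},\dots,h_{k}$. For $\alpha\in I$, let $i(\alpha)$ be the
least $i$ with $\ell_{\alpha}(e_{i})\ne0$. If $\theta>0$ is small, the vectors
$y_{\sigma}=\sum_{i}\sigma_{i}\theta^{i}e_{i}$ satisfy
\[
  \sgn\ell_{\alpha}(y_{\sigma})
  =\sigma_{i(\alpha)}\sgn\ell_{\alpha}(e_{i(\alpha)})
\]
for all $\alpha$ and $\sigma$. Let $\Lambda_{\sigma}\in\Omega$ be the pattern
defined by $w_{0}$ and $y_{\sigma}$ through (\ref{eq:dir}). Reversing
$\sigma_{i}$ changes it only at points of the sets
\[
  Z_{\alpha}=\{\gamma^{\pa}:\gamma^{\perp}-w_{0}\in h_{\alpha}\cap W\},
  \qquad i(\alpha)=i .
\]
The lattice points contributing to $Z_{\alpha}$ lie in one coset of
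$\Gamma_{\alpha}$, and have bounded internal component. As $E_{\alpha}$ is the
kernel of the projection $R_{\alpha}\to E^{\perp}$, the set $Z_{\alpha}$ stays
within a bounded distance of $E_{\alpha}$.

By (D), the group $\Gamma^{(i)}=\{\gamma:\gamma^{\perp}\in\R e_{i}\}$ has rank
at least 2. Its real span projects to a line in $E^{\perp}$, and so contains a
non-zero vector $v_{i}\in E^{\pa}$. We have
\begin{equation}
  v_{i}\in E_{\alpha}\iff\ell_{\alpha}(e_{i})=0 .
  \label{eq:incidence}
\end{equation}
Indeed, if $\ell_{\alpha}(e_{i})=0$, then $\Gamma^{(i)}\subset\Gamma_{\alpha}$.
Otherwise $\Gamma^{(i)}\cap\Gamma_{\alpha}=0$, since $\Gamma$ projects
injectively to $E^{\perp}$. The real spans of the two groups are rational
subspaces, so they too meet only in 0.

For $\lambda\ge1$, we now define
\[
  t(b)=\sum_{j=1}^{k}b_{j}\,\lambda^{k+1-j}\,v_{j}.
\]
Suppose $b_{i}\ge1/k$ and $i(\alpha)=i$. By (\ref{eq:incidence}), the vectors
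$v_{j}$ with $j<i$ lie in $E_{\alpha}$, whereas $v_{i}$ does not. Therefore
\[
  \dist(t(b),E_{\alpha})\ge\lambda^{k-i}
  \Bigl(\frac{\lambda}{k}\dist(v_{i},E_{\alpha})-\max_{j}|v_{j}|\Bigr).
\]
This tends to infinity with $\lambda$. Given $r$, the ball $B_{r}(t(b))$ thus
misses all these $Z_{\alpha}$ once $\lambda$ is large enough, which proves (b).

If $b_{i}=0$, then $t(b)\in E_{i}$, again by (\ref{eq:incidence}). Since
$y_{-\sigma}=-y_{\sigma}$, the patterns $\Lambda_{\sigma}$ and
$\Lambda_{-\sigma}$ differ at every point of
\[
  S_{i}=\{\gamma^{\pa}:\gamma\in\Gamma_{i},\ \gamma^{\perp}\in O_{i}+w_{0}\}.
\]
To obtain (c), it is enough to show that every point of $E_{i}$ is within a
fixed distance $\rho$ of $S_{i}$. The set $O_{i}+w_{0}$ is open in
$\ker\ell_{i}$, so
\[
  V_{\rho}=\{z\in R_{i}:-z^{\perp}\in O_{i}+w_{0},\ |z|<\rho\}
\]
is open in $R_{i}$. As $\Gamma_{i}^{\perp}$ is dense in $\ker\ell_{i}$, the
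increasing family $\Gamma_{i}+V_{\rho}$ covers $R_{i}$. The torus
$R_{i}/\Gamma_{i}$ is compact, so one value of $\rho$ suffices. Writing
$x\in E_{i}$ as $\gamma+z$ with $\gamma\in\Gamma_{i}$ and $z\in V_{\rho}$, we
get $\gamma^{\perp}=-z^{\perp}$. Hence $\gamma^{\pa}\in S_{i}$ and
$|x-\gamma^{\pa}|<\rho$, as required.

In particular, $S_{i}$ is not empty, so $\Lambda_{\sigma}\ne\Lambda_{-\sigma}$.
Moreover, all $\Lambda_{\sigma}$ lie in the uniformly discrete set
$\{\gamma^{\pa}:\gamma^{\perp}\in W+w_{0}\}$. This proves (a). Combining
Theorem~\ref{thm1} for $q=k$ with (\ref{eq:upper}), we obtain:

\begin{theorem}
Let $\Omega$ be the hull of a projection tiling of dimension $d$ and
codimension $k$, with polyhedral windows satisfying (D). Then
\[
  \emb(\Omega)=d+k,
\]
and the minimum is attained by the torus $T^{d+k}$. This applies to every
almost canonical projection tiling with finitely generated \v{C}ech cohomology.
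\label{thm2}
\end{theorem}

We finally construct substitution tilings with $q=d+1$ independent walls. Let
$t_{0}$ map $\Delta$ affinely onto a regular simplex $S\subset\R^{d}$ of height
$(d+1)(\sqrt{d}+2)$. We place $S$ so that its 2-neighbourhood lies in a cube
$[0,g]^{d}$, where $g\ge3$ is an integer. To each closed unit cube of the
integer grid which meets $\partial S$, we assign one index $i$ such that the
cube meets the face $t_{0}(\{b_{i}=0\})$. Such a cube has distance at least 2
from $t_{0}(\{b_{i}\ge1/q\})$. Let $P_{\sigma}$ be the colouring of
$[0,g]^{d}$ in which the cubes with index $i$ have colour $\sigma_{i}$, and all
other cubes have colour $+1$.

Now let $Q$ be a colouring of $[0,L]^{d}$ by $\pm1$ which contains every
colouring of a cube of side $g$ as a subblock. The substitution $\omega$
replaces a unit cube of colour $\pm1$ by the block $\pm Q$. It is primitive, so
its hull $\Omega$ is minimal. We mark each cube by its centre. For every
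colouring $P$ of side $g$ and every $j\ge0$, the block $\omega^{j}(P)$ lies
inside $\omega^{j+1}(+1)$, and hence occurs in the patterns of $\Omega$. Note
also that the supertiles $\omega^{j}(+1)$ and $\omega^{j}(-1)$ differ at every
cube.

The hull is aperiodic. A non-zero period $y$ of one pattern would lie in
$\Z^{d}$, and by minimality would be a period of all patterns. Choose $j$ with
$L^{j}\ge|y|$, and two blocks of side 3 which differ only at the centre. Their
images under $\omega^{j}$ both occur, and differ exactly on the central
supertile. This supertile contains a cube $c$ for which $c+y$ lies in one of
its neighbours. The two images then differ at $c$ but agree at $c+y$, a
contradiction.

Given $r$, choose $j$ with $L^{j}\ge r$, and put $t=L^{j}t_{0}$. Let
$\Lambda_{\sigma}\in\Omega$ be any pattern which shows $\omega^{j}(P_{\sigma})$
on $[0,L^{j}g]^{d}$. All these patterns have the same underlying point set, so
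(a) holds with $\varepsilon=1$. If $b_{i}\ge1/q$, the ball $B_{r}(t(b))$ lies in
$[0,L^{j}g]^{d}$ and misses the supertiles with index $i$, which gives (b). If
$b$ has a vanishing coordinate, then $t(b)$ lies in a supertile on which
$\Lambda_{\sigma}$ and $\Lambda_{-\sigma}$ differ at every cube. This gives (c)
with $\rho=\sqrt{d}$. Theorem~\ref{thm1} and (\ref{eq:range}) now yield:

\begin{theorem}
For every $d\ge1$ there is a primitive, aperiodic substitution on two coloured
unit cubes in $\R^{d}$ whose hull satisfies
\[
  \emb(\Omega)=2d+1 .
\]
One may take $\pm1\mapsto\pm Q$ for any cubical block $Q$ containing all
colourings of side $g$, where $g$ depends only on $d$.
\label{thm3}
\end{theorem}


\section{Results and Discussion}

\begin{table}
\begin{center}
{
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
tiling & $d$ & $k$ & $\emb(\Omega)$ \\
\hline
Penrose, T\"ubingen triangle        & 2   & 2   & 4 \\
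\hline
Ammann--Beenker                     & 2   & 2   & 4 \\
\hline
Danzer, Ammann--Kramer              & 3   & 3   & 6 \\
\hline
canonical and dual canonical $D_6$  & 3   & 3   & 6 \\
\hline
product of $d$ Fibonacci tilings    & $d$ & $d$ & $2d$ \\
\hline
substitutions of Theorem~\ref{thm3} & $d$ & --  & $2d+1$ \\
\hline
\end{tabular}
}
\end{center}
\caption{The least dimension of a manifold containing the hull, for tilings of
  dimension $d$. For projection tilings, $k$ is the dimension of the internal
  space.}
\label{tab:emb}
\end{table}

Table~\ref{tab:emb} lists the outcome for some familiar tilings. The schemes of
the planar and icosahedral examples, and the finite generation of their
cohomology, can be found in \cite{GHK}. The Penrose hull was known not to be an
attractor of codimension one \cite{CH}; we now see that it is not even a
subspace of a 3-manifold. The icosahedral hulls fit into no 5-manifold. For all
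these projection tilings, the dimension of the space from which they are
projected is thus the least in which the hull has room.

Every value in (\ref{eq:range}) is attained. For $1\le k\le d$, write
$d=d_{1}+\dots+d_{k}$ with all $d_{i}\ge1$, and take a product of $k$ schemes
of dimensions $d_{i}$ and codimension one, with intervals as windows. The
product satisfies (D), so its hull has $\emb(\Omega)=d+k$. The last value is
supplied by Theorem~\ref{thm3}. Among the substitutions $\pm1\mapsto\pm Q$ it
is the typical one. A random block of side $L$ contains
$\lfloor L/g\rfloor^{d}$ independent subblocks of side $g$, and so satisfies
the hypothesis with probability tending to one as $L\to\infty$.

Since the lower bounds hold for all topological embeddings, they also restrict
every dynamical realization. The hulls of Theorem~\ref{thm3} are expanding
attractors of dimension $d$ \cite{AP,Williams} which occur in no manifold of
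dimension at most $2d$. Likewise, a foliation with $d$-dimensional leaves needs
codimension at least $d+1$ to contain one of them as a minimal set.

Two finer questions are not decided here. As $T^{n}$ embeds in $\R^{n+1}$, the
smallest {\em Euclidean} space containing a hull of Theorem~\ref{thm2} has
dimension $n$ or $n+1$, but Theorem~\ref{thm1} does not tell these apart. Nor
do we claim that, for a tiling with an inflation symmetry, the embedding
(\ref{eq:upper}) can be chosen so that the inflation extends to a
diffeomorphism.

\end{document}
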